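\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\nm}[1]{\lVert #1\rVert}
\begin{document}
\title{Desingularizing special Lagrangian submanifolds\\
with isolated conical singularities.\\
A short proof in the unobstructed case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A {\it special Lagrangian $m$-fold} ({\it SL $m$-fold\/}) in an {\it almost
Calabi--Yau $m$-fold} $(M,J,\omega,\Omega)$ is a real $m$-dimensional
submanifold on which $\omega$ and $\Im\Omega$ both vanish. Suppose $m>2$ and
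$X$ is a compact SL $m$-fold with {\it conical singularities}
$x_1,\ldots,x_n$, modelled on cones $C_i\subset\C^m$. Suppose also that each
$C_i$ is the cone at infinity of an {\it Asymptotically Conical\/} SL
$m$-fold $L_i$ of negative rate. Joyce \cite[Th.~6.13 \& Th.~7.10]{J3} proved
that for small $t>0$ one can glue the $tL_i$ into $X$ and obtain compact
nonsingular SL $m$-folds $\tilde N^t$, provided a {\it balancing condition}
holds on each component of $X'=X\setminus\{x_1,\ldots,x_n\}$. We give a short
proof of this result, which is Theorem \ref{main} below.

As in \cite{J3}, we build Lagrangian $m$-folds $N^t$ with a cut-off function
and look for $\tilde N^t$ as the graph of an exact 1-form $\d u$ over $N^t$.
The linearized equation is essentially Laplace's equation on $N^t$, and
inverting it raises two difficulties in \cite{J3}.
\begin{itemize}
\item[(i)] One needs a Sobolev inequality on $N^t$ which is uniform in $t$.
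This is derived from the Michael--Simon inequality and the spectral theory of
$X'$.
\item[(ii)] If $X'$ is disconnected, the Laplacian has eigenvalues of size
$O(t^{m-2})$. Approximate eigenfunctions have to be built from the bounded
harmonic functions on the $L_i$, and tracked through the whole argument.
\end{itemize}

Both difficulties come from estimating $u$, although the equation involves
only $\d u$. We avoid them by never estimating $u$ globally. We measure an
$m$-form $\alpha$ on $N^t$ by the least constant $\nm\alpha_*$ such that
\[
\Bigl|\int_{N^t}v\,\alpha\Bigr|\le\nm\alpha_*\,\nm{\d v}_{L^2}
\quad\text{for all functions $v$.}
\]
With this norm the linear estimate is one integration by parts, however small
the eigenvalues are. The nonlinear estimate is another, because the special
Lagrangian equation has divergence form. What remains is to bound
$\nm{\Im\Omega|_{N^t}}_*$, and we do this by writing down a primitive of
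$\Im\Omega|_{N^t}$ near each $x_i$. The balancing condition says exactly that
these primitives send zero total flux into each component of $X'$. So the
connected and disconnected cases are proved together.

Section \ref{s2} sets up the equation and lists the standard elliptic theory
we use. Section \ref{s3} describes the ends of $X'$ and $L_i$. The facts needed
there are quoted in \cite{J3} from \cite{J1}, which uses Fredholm theory in
weighted spaces. We prove them directly, so no result of \cite{J1} or
\cite{J3} is assumed. Section \ref{s4} proves a perturbation theorem, and
\S\ref{s5} applies it to $N^t$. Submanifolds are embedded throughout.

Several ingredients are borrowed. The submanifolds $N^t$ and the exponents in
their definition are Joyce's \cite[\S6.1]{J3}, and the flux computation
\eqref{flux} is a variant of \cite[Prop.~7.5]{J3}. Combining a global $L^2$
estimate with local elliptic estimates at scale $t$ is also his method. His
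existence theorem for $G_2$-structures \cite[Th.~11.6.1]{Jbook} assumes that
the error has a primitive which is small in $L^2$, and this is the model for
our use of $\nm{\,\cdot\,}_*$. That the special Lagrangian operator takes
values in exact forms goes back to McLean \cite{McL}. Our contribution is to
show that these two ideas remove (i) and (ii), by way of
Proposition~\ref{key}.

Other authors have treated related problems. Butscher \cite{But}, Y.-I.~Lee
\cite{YLee} and D.~Lee \cite{DLee} smooth transverse intersection points.
Pacini \cite{P1,P2} proves uniform estimates in weighted Sobolev spaces and
uses them to glue in $\C^m$. Imagi \cite{Ima} extends Joyce's theorems for
models of rate $0$ and for families of almost Calabi--Yau structures, which we
do not consider. When $X'$ is disconnected he first improves the approximate
solution and then applies Joyce's perturbation theorem \cite[Th.~5.3]{J3}.

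\section{Special Lagrangian geometry}\label{s2}

\subsection{Definitions}

Write $g',\omega'$ for the Euclidean metric and K\"ahler form of $\C^m$, and
$\Omega'=\d z_1\wedge\cdots\wedge\d z_m$. We always take $m>2$.

\begin{dfn}
An {\it almost Calabi--Yau $m$-fold} $(M,J,\omega,\Omega)$ is a compact
K\"ahler $m$-fold, with metric $g$, together with a nowhere vanishing
holomorphic $m$-form $\Omega$. Define $\psi:M\to(0,\infty)$ by
\[
\psi^{2m}\omega^m/m!=(-1)^{m(m-1)/2}(i/2)^m\,\Omega\wedge\bar\Omega .
\]
On an oriented Lagrangian $N$ with volume form $\d V$ we have
$\Omega|_N=\psi^me^{i\theta}\d V$, where $e^{i\theta}$ is the {\it phase}. An
{\it SL $m$-fold\/} is a Lagrangian with $\Im\Omega|_N=0$, oriented by
$\Re\Omega$. The same terms are used in $\C^m$, where $\psi=1$.
\end{dfn}

SL $m$-folds are calibrated, and hence minimal, for the metric $\psi^2g$
\cite{HL}. Replacing $(g,\omega,\Omega)$ by
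$(t^{-2}g,t^{-2}\omega,t^{-m}\Omega)$ changes neither $\psi$ nor $\theta$.

\subsection{Lagrangian neighbourhoods and the equation}\label{s22}

We recall Moser's construction of a Lagrangian neighbourhood \cite[Ch.~3]{MS},
since we need to know that it involves no choices. Let $N$ be Lagrangian, let
$\hat\omega=\sum\d x_j\wedge\d y_j$ be the canonical form on $T^*N$, and put
$\Psi(\xi)=\exp(J\xi^\sharp)$ for $\xi\in T^*N$. The closed form
$\Psi^*\omega-\hat\omega$ is zero at points of the zero section. Integrating
along rays in the fibres gives a primitive $\eta$ of it with
$|\eta|=O(|\xi|^2)$. Define vector fields $V_a=O(|\xi|^2)$ for $a\in[0,1]$ by
$V_a\cdot(\hat\omega+a\,\d\eta)=-\eta$, and let $\Phi_N$ be their time one flow
followed by $\Psi$.

Near the zero section $\Phi_N$ is an embedding with
$\Phi_N^*\omega=\hat\omega$, and it agrees with $\Psi$ to first order along
$N$. The construction is local and depends smoothly on $N$. If $g,\omega$ are
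multiplied by $t^{-2}$, then $\Phi_N(\xi)$ is replaced by $\Phi_N(t^2\xi)$.

\begin{dfn}\label{defF}
For a function $u$ on $N$ with $\d u$ small, let $\Gamma(u)$ be the image under
$\Phi_N$ of the graph of $\d u$. Regard $\d u$ as a map $N\to T^*N$, and set
\[
\beta=\Phi_N^*\Im\Omega,\qquad F(u)=(\d u)^*\beta,\qquad
B_u\xi=(\d u)^*(\xi\cdot\beta).
\]
In the last formula $\xi\in T_x^*N$ is viewed as a vertical vector at
$\d u(x)$, so $B_u$ is a bundle map $T^*N\to\Lambda^{m-1}T^*N$.
\end{dfn}

The submanifold $\Gamma(u)$ is Lagrangian, and it is special if and only if
$F(u)=0$. In coordinates, $F(u)$ and $B_u$ are polynomials in $\partial^2u$
whose coefficients are components of $\beta$ at $(x,\partial u)$.

\begin{lem}\label{div}
The derivative of $F$ at a smooth $u$ is $F'(u)v=\d(B_u\d v)$, and
$B_0\xi=\psi^m\cos\theta\,{*\xi}$. If $N$ is compact and $u,v,w$ are $C^2$,
then
\begin{equation}\label{parts}
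\int_Nw\,F'(u)v=-\int_N\d w\wedge B_u\d v .
\end{equation}
\end{lem}

\begin{proof}
The flow of the vertical vector field $\d v$ carries the graph of $\d u$ to
that of $\d(u+av)$ in time $a$. As $\d\beta=0$, Cartan's formula gives the
first claim. At a point of $N$ take an oriented orthonormal basis of $TN$, and
use it as a unitary basis of $TM$. Then
$\Omega=\psi^me^{i\theta}\d z_1\wedge\cdots\wedge\d z_m$, so
$(J\xi^\sharp\cdot\Omega)|_N=i\psi^me^{i\theta}\,{*\xi}$. The imaginary part of
this is $B_0\xi$. Equation \eqref{parts} is Stokes' theorem for smooth
functions, and both sides are continuous in $C^2$.
\end{proof}

\subsection{Background from analysis}

Besides the Poincar\'e and trace inequalities on a fixed compact connected
manifold with boundary, we use three standard facts.
\begin{itemize}
\item[(E1)] Let $P=a^{ij}\partial_i\partial_j+b^i\partial_i$ be uniformly
elliptic on a ball $D\subset\R^m$. Then
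\[
\nm v_{C^{k+2,1/2}(\frac12D)}\le
c\bigl(\nm{Pv}_{C^{k,1/2}(D)}+\nm v_{L^2(D)}\bigr),
\]
where $c$ depends only on $k$, $D$, the ellipticity constant and the
$C^{k,1/2}$ norms of the coefficients \cite[Ch.~6 \& Th.~9.20]{GT}. A $C^2$
solution of a smooth nonlinear second order elliptic equation is smooth
\cite[Lem.~17.16]{GT}.
\item[(E2)] On a closed connected oriented Riemannian manifold, let $a>0$ be a
smooth function and $\alpha$ a $C^{k,1/2}$ form of top degree with integral
zero. Then $\d(a\,{*\d v})=\alpha$ has a solution $v\in C^{k+2,1/2}$, unique up
to a constant \cite[Th.~4.7]{Aub}.
\item[(E3)] If submanifolds which are minimal for a smoothly convergent
sequence of metrics converge in $C^1$, as graphs, to a smooth submanifold, then
they converge in $C^\infty$ on compact subsets. This is Allard's theorem
\cite[\S8]{All} followed by Schauder estimates.
\end{itemize}

\section{Conical singularities and Asymptotically Conical SL $m$-folds}
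\label{s3}

\subsection{Definitions}

An {\it SL cone} will mean a closed dilation-invariant set $C\subset\C^m$ such
that $C\setminus\{0\}$ is a nonsingular SL $m$-fold. Its link
$\Sigma=C\cap S^{2m-1}$ may be disconnected. We identify $C\setminus\{0\}$ with
$\Sigma\times(0,\infty)$ by $\iota(y,r)=ry$, and orient $\Sigma$ as the
boundary of $\{r\le1\}$. Norms and derivatives on the cone use the metric
$\d r^2+r^2g_\Sigma$.

\begin{dfn}
Let $X\subset M$ be compact, with $X'=X\setminus\{x_1,\ldots,x_n\}$ a
nonsingular SL $m$-fold. Let $\Upsilon_i:B\to M$ be embeddings of a small ball
about $0$ in $\C^m$, such that $\Upsilon_i(0)=x_i$,
$\Upsilon_i^*\omega=\omega'$, and $\Upsilon_i^*\Omega=\psi(x_i)^m\Omega'$ at
the origin. We say $X$ has a {\it conical singularity} at $x_i$ with cone $C_i$
and rate $\mu_i\in(2,3)$ if a punctured neighbourhood of $x_i$ in $X$ is
parametrized diffeomorphically by $\Upsilon_i\circ\phi_i$, where
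$\phi_i:\Sigma_i\times(0,R')\to B$ satisfies
\begin{equation}\label{cs}
|\nabla^k(\phi_i-\iota)|=O(r^{\mu_i-1-k})\quad\text{as $r\to0$, for $k=0,1$.}
\end{equation}
\end{dfn}

In \cite{J3} there is a further spectral condition on $\mu_i$, which we shall
not need.

\begin{dfn}
A closed nonsingular SL $m$-fold $L\subset\C^m$ is {\it Asymptotically Conical
(AC)} with cone $C$ and rate $\lambda<2$ if the complement of a compact set in
$L$ is parametrized diffeomorphically by a map $\varphi$ on
$\Sigma\times(T,\infty)$ with
\begin{equation}\label{ac}
|\nabla^k(\varphi-\iota)|=O(r^{\lambda-1-k})
\quad\text{as $r\to\infty$, for $k=0,1$.}
\end{equation}
Let $\sigma'=\frac1m\,{\bf x}\cdot\Im\Omega'$, where $\bf x$ is the position
vector field on $\C^m$. Then $\d\sigma'=\Im\Omega'$, so $\sigma'|_L$ is closed.
Define $Z(L)=[\varphi^*\sigma']\in H^{m-1}(\Sigma,\R)$.
\end{dfn}

This is the invariant $Z(L)$ of \cite[Def.~4.2]{J3}, up to an overall sign
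convention which plays no role.

\subsection{The ends as graphs over the cone}

For an SL cone $C$, the map $\Phi_C$ of \S\ref{s22} is equivariant under
dilations. As $\Sigma$ is compact, $\Phi_C$ is an embedding on
$\{|\xi|<\zeta r\}$ for some $\zeta>0$, and
\begin{equation}\label{dil}
t\,\Gamma(u)=\Gamma\bigl(t^2u(y,r/t)\bigr).
\end{equation}
The next result is due to Joyce \cite[\S4, \S5 \& \S7]{J1}. We prove it by
scaling and a standard barrier argument.

\begin{prop}\label{ends}
Let $X$ have a conical singularity at $x_i$ with cone $C_i$ and rate $\mu_i$,
and let $L_i$ be AC with cone $C_i$ and rate $\lambda_i<0$. There are smooth
functions $A_i$ on $\Sigma_i\times(0,\rho]$ and $E_i$ on
$\Sigma_i\times[T,\infty)$, for some $\rho,T>0$, such that
$\Upsilon_i(\Gamma(A_i))$ is a punctured neighbourhood of $x_i$ in $X$, and
$\Gamma(E_i)$ is the complement of a bounded set in $L_i$. For all $k\ge0$ and
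all $\lambda\in(2-m,0)$ they satisfy
\begin{equation}\label{decay}
|\nabla^kA_i|=O(r^{\mu_i-k}),\qquad|\nabla^kE_i|=O(r^{\lambda-k}).
\end{equation}
\end{prop}

\begin{proof}
Compose $\phi_i$ or $\varphi$ with $\Phi_{C_i}^{-1}$ and project to the cone.
By \eqref{cs} and \eqref{ac}, the resulting map is $C^1$-asymptotic to the
identity in the cylindrical metric $r^{-2}g'$. So far enough along it, each end
is the graph of a 1-form $\eta$, with $|\eta|+r|\nabla\eta|$ of order
$O(r^{\mu_i-1})$ or $O(r^{\lambda_i-1})$ respectively. The ends are Lagrangian,
so $\eta$ is closed. Its restrictions to $\Sigma_i\times\{r\}$ tend to zero as
forms on $\Sigma_i$, because $\mu_i>0>\lambda_i$. Hence $\eta$ is the
derivative of
\[
A_i=\int_0^r\eta(\partial_r)\,\d r\qquad\text{or}\qquad
E_i=-\int_r^\infty\eta(\partial_r)\,\d r .
\]
This gives \eqref{decay} for $k\le2$, with $\lambda_i$ in place of $\lambda$.

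Let $u$ be $A_i$ or $E_i$, put $u_R=R^{-2}u(y,Rr)$ on
$\Sigma_i\times(\frac12,4)$, and let $R\to0$ or $R\to\infty$ respectively. Then
$u_R\to0$ in $C^2$, and so in $C^\infty$ on compact sets by (E3). We have
$F_R(u_R)=0$, where $F_R$ is defined as in Definition \ref{defF} using the form
\[
\psi(x_i)^{-m}R^{-m}(\Upsilon_i\circ R)^*\Im\Omega=\Im\Omega'+O(R)
\]
in the first case, and $\Im\Omega'$ in the second. Therefore
\[
P_Ru_R=-F_R(0),\qquad\text{where}\quad P_R=\int_0^1F_R'(au_R)\,\d a .
\]
Identify $m$-forms with functions using the volume form of the cone. Then $P_R$
is a linear operator with no zeroth order term, and by Lemma \ref{div} its
coefficients converge smoothly to those of
$\Delta=\operatorname{div}\operatorname{grad}$. Also $F_R(0)$ is $O(R)$ in every
$C^k$ in the first case, and zero in the second. Since $\mu_i<3$, applying (E1)
on $\Sigma_i\times[1,2]$ proves \eqref{decay} for $A_i$, and reduces
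\eqref{decay} for $E_i$ to the case $k=0$.

For this case, note that $PE_i=0$, where $P=\int_0^1F'(aE_i)\,\d a$ is the
operator whose rescalings are the $P_R$. We have
$\Delta r^\lambda=\lambda(\lambda+m-2)r^{\lambda-2}<0$. So on some region
$r\ge T'$ the operator $P$ is elliptic and $Pr^\lambda<0$. Choose $c>0$ with
$|E_i|\le cr^\lambda$ at $r=T'$. The functions $cr^\lambda\pm E_i$ tend to zero
at infinity, as $\lambda_i<0$, and they have no interior minimum, as
$P(cr^\lambda\pm E_i)<0$. Hence they are nonnegative.
\end{proof}

\section{An existence result for SL $m$-folds}\label{s4}

\subsection{Statement of the result}

\begin{dfn}\label{bg}
A family $N^t$, $t\in(0,\delta)$, of compact submanifolds of $M$ has {\it
bounded geometry at scale $t$} if the following holds for some $b_0>0$. For
each $t$ and $p\in N^t$, take normal coordinates at $p$ for the metric
$t^{-2}g$. Then the part of $N^t$ in the ball of radius $2b_0$ is a graph over
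a domain in $T_pN^t$ containing the ball $D_p$ of radius $b_0$, and each
derivative of the graphing function is bounded independently of $t$ and $p$.
\end{dfn}

\begin{thm}\label{pert}
Let $N^t$, $t\in(0,\delta)$, be a smooth family of compact oriented Lagrangian
$m$-folds in $M$, with bounded geometry at scale $t$ and with
$\cos\theta\ge\frac12$. Suppose there are $A,\nu>0$ such that for all $t$,
\begin{itemize}
\item[{\rm(i)}] $\bigl|\Im\Omega|_{N^t}\bigr|\le At^\nu$, and
\item[{\rm(ii)}] $\bigl|\int_{N^t}v\Im\Omega\bigr|\le
At^{1+m/2+\nu}\nm{\d v}_{L^2}$ for all $v\in C^\infty(N^t)$.
\end{itemize}
Then for some $\epsilon>0$ there are $f^t\in C^\infty(N^t)$,
$t\in(0,\epsilon]$, with
\begin{equation}\label{small}
t^{-1}\nm{\d f^t}_{C^0}+\nm{\nabla\d f^t}_{C^0}=O(t^{\nu/2}),
\end{equation}
such that $\tilde N^t=\Gamma(f^t)$ is a smooth family of embedded SL $m$-folds.
All norms here are taken with respect to $g$.
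\end{thm}

\subsection{The proof of Theorem \ref{pert}}

Until the last step we work with the rescaled structure
$(t^{-2}g,t^{-2}\omega,t^{-m}\Omega)$, and write $N=N^t$. From now on $c$
denotes a positive constant independent of $t$, which may change from line to
line.

Use the balls $D_p$ as charts on $N$, making $b_0$ smaller if necessary. In
them the metric, its inverse and the map $\Psi$ of \S\ref{s22} have uniformly
bounded derivatives of each order. The same is then true near the zero section
of $\eta$, $V_a$ and the flow of $V_a$. So there is $b>0$, independent of $t$,
such that $\Phi_N$ and $\beta$ are defined on $\{|\xi|<b\}$ and have uniformly
bounded derivatives of each order there. For small $b$, two covectors with the
same image under $\Phi_N$ lie over one chart, by Definition \ref{bg}, and are
then equal by the inverse function theorem. So $\Phi_N$ is an embedding.

Since $\psi^m\cos\theta$ is bounded below, we can fix $b_1\in(0,b)$,
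independent of $t$, such that
\begin{equation}\label{B}
|B_u-B_0|\le c\nm{\d u}_{C^1}\quad\text{and}\quad
\xi\wedge B_u\xi\ge c^{-1}|\xi|^2\d V\qquad
\text{if }\nm{\d u}_{C^1}<b_1 .
\end{equation}
In particular, $F$ is elliptic at such $u$.

Define H\"older norms on $N$ as suprema over $p$ of the norms on $D_p$. Using
$\frac12D_p$ instead gives uniformly equivalent norms. Let $\cU$ be
$C^{2,1/2}(N)$ modulo locally constant functions, and let $\cV$ be the space of
$C^{0,1/2}$ $m$-forms with integral zero on each component of $N$. Give them
the norms
\begin{gather*}
\nm u_\cU=\nm{\d u}_{C^{1,1/2}}+\nm{\d u}_{L^2},\qquad
\nm\alpha_\cV=\nm\alpha_{C^{0,1/2}}+\nm\alpha_*,\\
\text{where}\quad
\nm\alpha_*=\sup\Bigl\{\int_Nv\,\alpha:v\in C^\infty(N),\
\nm{\d v}_{L^2}\le1\Bigr\}.
\end{gather*}
For fixed $t$ these are equivalent to the usual H\"older norms, so $\cU$ and
$\cV$ are Banach spaces.

\medskip\noindent{\bf Step 1: the error.} Taking $v$ locally constant in (ii)
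shows that $F(0)\in\cV$. Rescaling multiplies $\Im\Omega$ by $t^{-m}$ and
$\nm{\d v}_{L^2}$ by $t^{1-m/2}$, so (ii) says that $\nm{F(0)}_*\le At^\nu$. By
(i) we have $|F(0)|\le At^\nu$, and the first derivatives of $F(0)$ are bounded
because those of $\beta$ are. Interpolating gives
\begin{equation}\label{err}
\nm{F(0)}_\cV\le ct^{\nu/2}.
\end{equation}
By \eqref{parts}, $F'(u)v$ has integral zero on each component. Hence $F$ is a
smooth map from $\{u\in\cU:\nm{\d u}_{C^1}<b_1\}$ to $\cV$.

\medskip\noindent{\bf Step 2: the linear estimate.} By Lemma \ref{div} and
(E2), the operator $P=F'(0):\cU\to\cV$ is bijective. Let $Pv=\alpha$. Equations
\eqref{parts} and \eqref{B} give
\[
c^{-1}\nm{\d v}_{L^2}^2\le\int_N\d v\wedge B_0\d v=-\int_Nv\,\alpha
\le\nm\alpha_*\nm{\d v}_{L^2},
\]
so $\nm{\d v}_{L^2}\le c\nm\alpha_*$. Now apply (E1) on $D_p$ to $v$ minus its
mean over $D_p$. With the Poincar\'e inequality for a Euclidean ball, this
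gives
\[
\nm{\d v}_{C^{1,1/2}(\frac12D_p)}\le
c\bigl(\nm\alpha_{C^{0,1/2}}+\nm{\d v}_{L^2(D_p)}\bigr)\le c\nm\alpha_\cV .
\]
Therefore $\nm{P^{-1}}\le c$.

\medskip\noindent{\bf Step 3: the nonlinear estimate.} Suppose
$\nm{\d u}_{C^1}<b_1$ and $\nm u_\cU\le1$. In each chart $F'(u)$ has no zeroth
order term, and its coefficients are functions of
$(x,\partial u,\partial^2u)$ with uniformly bounded derivatives. Hence
\[
\nm{(F'(u)-P)v}_{C^{0,1/2}}\le c\nm{\d u}_{C^{1,1/2}}\nm{\d v}_{C^{1,1/2}}.
\]
By \eqref{parts} and \eqref{B} we also have
\[
\nm{(F'(u)-P)v}_*\le\nm{(B_u-B_0)\d v}_{L^2}\le
c\nm{\d u}_{C^1}\nm{\d v}_{L^2}.
\]
Thus $\nm{F'(u)-P}\le c\nm u_\cU$ as operators $\cU\to\cV$.

\medskip\noindent{\bf Step 4: solving the equation.} By Steps 2 and 3, the
derivative of $G(u)=u-P^{-1}F(u)$ has norm at most $c\nm u_\cU$. Fix $b_2>0$,
independent of $t$, so that on the ball $\nm u_\cU\le b_2$ this norm is at most
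$\frac12$ and $\nm{\d u}_{C^1}<b_1$. By \eqref{err} we have
$\nm{G(0)}_\cU\le ct^{\nu/2}\le\frac12b_2$ for small $t$. Then $G$ is a
contraction of the ball, and its fixed point $u^t$ satisfies $F(u^t)=0$ and
$\nm{u^t}_\cU\le ct^{\nu/2}$. It is smooth by (E1). Moreover
$F'(u^t)=P(1-G'(u^t))$ is invertible.

\medskip\noindent{\bf Step 5: dependence on $t$.} There is at most one solution
in $\cU$ with $\nm{\d u}_{C^1}<b_1$. Indeed, if $u$ and $u+w$ are two, then
\[
0=\int_Nw\bigl(F(u)-F(u+w)\bigr)=
\int_0^1\Bigl(\int_N\d w\wedge B_{u+aw}\d w\Bigr)\d a
\ge c^{-1}\nm{\d w}_{L^2}^2 .
\]
Fix a small $t_0$, and identify $N^t$ smoothly with $N^{t_0}$ for $t$ near
$t_0$. Then $F$ is smooth in $(t,u)$. By elliptic regularity $F'(u^{t_0})$ is
also invertible between the $C^{k+2,1/2}$ and $C^{k,1/2}$ versions of $\cU$ and
$\cV$, for every $k$. The implicit function theorem gives a smooth curve of
$C^{k+2,1/2}$ solutions through $u^{t_0}$, and by uniqueness this curve is
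$u^t$. So $\d u^t$ is jointly smooth in $t$ and the point of $N$.

Finally we return to the metric $g$ and set $f^t=t^2u^t$. The bound on
$\nm{\d u^t}_{C^1}$ becomes \eqref{small}. \qed

\section{Desingularization}\label{s5}

\subsection{Setting up the problem}

Let $X$ be a compact SL $m$-fold in $M$ with conical singularities
$x_1,\ldots,x_n$, cones $C_i$ and rates $\mu_i$. Let $L_i$ be AC SL $m$-folds
with cones $C_i$ and rates $\lambda_i<0$. Write $X_1',\ldots,X_q'$ for the
components of $X'$ and $\Sigma_i^1,\ldots,\Sigma_i^{l_i}$ for those of
$\Sigma_i$. Let $X'_{k(i,j)}$ be the component containing the end which
corresponds to $\Sigma_i^j$. The {\it balancing condition} is
\begin{equation}\label{bal}
\sum_{i,j:\,k(i,j)=k}\psi(x_i)^m\,Z(L_i)\cdot[\Sigma_i^j]=0
\qquad\text{for }k=1,\ldots,q.
\end{equation}

\begin{dfn}\label{Nt}
Put $\mu=\min_i\mu_i$. As $m>2$ and $\mu>2$, we can fix $\lambda$ and $\tau$
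with
\begin{equation}\label{exps}
2-m<\lambda<1-\frac m2,\qquad\frac{m+2}{2\mu+m-2}<\tau<1 .
\end{equation}
Set
\[
s=t^\tau,\qquad e_t=s^{\mu-2}+(t/s)^{2-\lambda}.
\]
We shall glue at radius $s$, and $e_t$ will be the size of the error. Note that
$e_t\to0$ as $t\to0$, and that $s\le e_t$ for $t<1$, since $\mu<3$.

Take $A_i,E_i,\rho,T$ from Proposition \ref{ends}, with the same $\rho,T$ for
all $i$. Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to
$1$ on $[2,\infty)$. For $t$ so small that $tT<s<2s<\rho$, define
\[
w_i^t=\chi(r/s)\,A_i(y,r)+\bigl(1-\chi(r/s)\bigr)\,t^2E_i(y,r/t)
\quad\text{on }\Sigma_i\times[tT,\rho].
\]
By \eqref{decay} there are constants $c_k$, independent of $t$, with
\begin{equation}\label{w}
r^{k-2}|\nabla^kw_i^t|\le c_k\bigl(r^{\mu-2}+(t/r)^{2-\lambda}\bigr)
\quad\text{for all }k\ge0 .
\end{equation}
Decrease $\rho$ and increase $T$, once and for all, so that the right hand side
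is small for $k\le2$. Then $\Gamma(w_i^t)$ is defined, lies in $B$, and is
$C^1$-close to the cone at each scale $r$. In particular its metric is
uniformly equivalent to the cone metric. It coincides with $tL_i$ for $r\le s$,
by \eqref{dil}, and with $\Upsilon_i^{-1}(X)$ for $r\ge2s$.

Let $N^t$ be the union of the following compact manifolds with boundary:
\begin{align*}
K&=X'\setminus\textstyle\bigcup_i
\Upsilon_i\bigl(\Gamma(A_i|_{r<\rho})\bigr),\\
Q_i^t&=\Upsilon_i\bigl(\Gamma(w_i^t|_{s\le r\le\rho})\bigr)
\cong\Sigma_i\times[s,\rho],\\
P_i^t&=\Upsilon_i\bigl(tL_i\setminus t\,\Gamma(E_i|_{r>s/t})\bigr).
\end{align*}
These join smoothly, so the $N^t$ form a smooth family of compact Lagrangian
$m$-folds without boundary. Note that $K$ does not depend on $t$, and that
$P_i^t$ lies within distance $cs$ of $x_i$ and has volume at most $cs^m$.
\end{dfn}

\begin{lem}\label{geom}
For small $t$ the $N^t$ are embedded and have bounded geometry at scale $t$.
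The form $\Im\Omega|_{N^t}$ vanishes on $K$ and on the part $r\ge2s$ of
$Q_i^t$, and has norm at most $ce_t$ everywhere.
\end{lem}

\begin{proof}
On $\Gamma(w_i^t)$ the distance to the origin is comparable to $r$, and
$t\ll s\ll\rho$. So within distance $t$ of any of its points, $N^t$ coincides
with one of three models: a fixed compact part of $X'$, the image under
$\Upsilon_i\circ t$ of a fixed compact part of $L_i$, or
$\Upsilon_i(\Gamma(w_i^t))$. The first two clearly satisfy the bounds of
Definition \ref{bg}. By \eqref{w}, after rescaling by $r^{-1}$ the third is a
graph over the embedded cone, small in $C^1$ and bounded in every $C^k$. As
$r\ge tT$, it satisfies these bounds too.

The vanishing holds because $X'$ is special Lagrangian. The rest of $N^t$ lies
within distance $cs$ of the $x_i$, where
$\Upsilon_i^*\Im\Omega=\psi(x_i)^m\Im\Omega'+O(s)$. Now $\Im\Omega'$ vanishes
on $tL_i$ and on $C_i$, and for $s\le r\le2s$ the tangent planes of
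$\Gamma(w_i^t)$ are within $ce_t$ of those of $C_i$, by \eqref{w}. Since
$s\le e_t$, the bound follows.
\end{proof}

In particular $\Re\Omega|_{N^t}$ is nowhere zero for small $t$. We use it to
orient $N^t$, and then $\cos\theta\ge\frac12$. This orientation agrees with
those of $X'$, $C_i$ and $L_i$.

\subsection{Estimating $\Im\Omega|_{N^t}$}

The next proposition is the only place where the balancing condition is used.

\begin{prop}\label{key}
If \eqref{bal} holds, then for small $t$ and all $v\in C^\infty(N^t)$ we have
\[
\Bigl|\int_{N^t}v\Im\Omega\Bigr|\le c\,e_t\,s^{1+m/2}\,\nm{\d v}_{L^2}.
\]
\end{prop}

\begin{proof}
Write $\alpha=\Im\Omega|_{N^t}$, and use $\Upsilon_i$ to identify $B$ with a
neighbourhood of $x_i$. We construct a primitive $\gamma$ of $\alpha$ on
$P_i^t\cup Q_i^t$, compute its flux, and integrate by parts.

\medskip\noindent{\it The primitive.} The form
$\Im\Omega-\psi(x_i)^m\Im\Omega'$ on $B$ is closed and is $O(|{\bf x}|)$. By
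the Poincar\'e lemma it equals $\d\kappa_i$, with $|\kappa_i|=O(|{\bf x}|^2)$.
On $P_i^t$ we have $\Im\Omega'=0$, so $\gamma=\kappa_i|_{P_i^t}$ is a primitive
of $\alpha$ there, and $|\gamma|\le cs^2$.

On $Q_i^t\cong\Sigma_i\times[s,\rho]$ write $\alpha=\d r\wedge\alpha_r$, where
the $\alpha_r$ are $(m-1)$-forms on $\Sigma_i$. Let $\gamma$ be the form with
no $\d r$ component whose restriction to $\Sigma_i\times\{r\}$ is
\[
\gamma_r=\kappa_i|_{\Sigma_i\times\{s\}}+\int_s^r\alpha_a\,\d a .
\]
Then $\d\gamma=\alpha$, as $\gamma_r$ has top degree on $\Sigma_i$. The two
definitions of $\gamma$ have the same pull-back to the common boundary of
$P_i^t$ and $Q_i^t$.

By Lemma \ref{geom}, $|\alpha_r|_{g_{\Sigma_i}}\le ce_ts^{m-1}$ for $r\le2s$,
and $\alpha_r=0$ for $r\ge2s$. So
\begin{equation}\label{gr}
|\gamma_r|_{g_{\Sigma_i}}\le cs^{m+1}+ce_ts^m\le ce_ts^m
\quad\text{for all }r\in[s,\rho].
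\end{equation}
Thus $|\gamma|\le ce_ts^mr^{1-m}$ on $Q_i^t$. Since $m>2$, we get
\begin{equation}\label{gL2}
\int_{P_i^t\cup Q_i^t}|\gamma|^2\,\d V\le
cs^{m+4}+ce_t^2s^{2m}\int_s^\infty r^{1-m}\,\d r\le ce_t^2s^{m+2}.
\end{equation}

\medskip\noindent{\it The flux.} The form
$\sigma_i=\psi(x_i)^m\sigma'+\kappa_i$ is a primitive of $\Im\Omega$ on $B$.
Let $S_r$ be the slice $\Sigma_i^j\times\{r\}$ of $Q_i^t$. By Stokes' theorem,
\[
\int_{S_\rho}\gamma
=\int_{S_s}\kappa_i+\int_{S_\rho}\sigma_i-\int_{S_s}\sigma_i
=\int_{S_\rho}\sigma_i-\psi(x_i)^m\int_{S_s}\sigma' .
\]
The cycle $S_\rho$ lies in $\Gamma(A_i)$, on which $\sigma_i$ is closed.
Sliding it along $\Gamma(A_i)$ towards $x_i$ shows that
$\int_{S_\rho}\sigma_i=0$. The cycle $S_s$ is $t$ times a cross-section of the
$j^{\rm th}$ end of $L_i$, and $\sigma'$ is homogeneous of degree $m$. Hence
\begin{equation}\label{flux}
\int_{S_\rho}\gamma=-t^m\psi(x_i)^m\,Z(L_i)\cdot[\Sigma_i^j].
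\end{equation}
Now $K_k=K\cap X_k'$ is a compact connected manifold, whose boundary consists
of the slices $\Sigma_i^j\times\{\rho\}$ with $k(i,j)=k$, with their
orientations reversed. So \eqref{bal} says precisely that
$\int_{\partial K_k}\gamma=0$ for each $k$.

\medskip\noindent{\it Integration by parts.} Let $\bar v_k$ be the mean of $v$
over $K_k$. Recall that $\alpha=0$ on $K$, and apply Stokes' theorem on each
$P_i^t$ and $Q_i^t$. The boundary terms at $r=s$ cancel. Using
$\int_{\partial K_k}\gamma=0$ to insert the constants $\bar v_k$, we obtain
\[
\int_{N^t}v\,\alpha=-\sum_{i=1}^n\int_{P_i^t\cup Q_i^t}\d v\wedge\gamma
-\sum_{k=1}^q\int_{\partial K_k}(v-\bar v_k)\,\gamma .
\]
By \eqref{gL2}, the first sum is bounded by $ce_ts^{1+m/2}\nm{\d v}_{L^2}$. As
$K_k$ is connected and independent of $t$, the trace and Poincar\'e
inequalities give $\nm{v-\bar v_k}_{L^1(\partial K_k)}\le c\nm{\d v}_{L^2}$. So
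by \eqref{gr} the second sum is bounded by $ce_ts^m\nm{\d v}_{L^2}$, and
$s^m\le s^{1+m/2}$.
\end{proof}

\subsection{The main result}

We can now prove Joyce's theorem \cite[Th.~7.10]{J3}. His hypothesis that the
glued manifold is connected is not needed.

\begin{thm}\label{main}
Let $(M,J,\omega,\Omega)$ be an almost Calabi--Yau $m$-fold with $m>2$, and $X$
a compact SL $m$-fold in $M$ with conical singularities $x_1,\ldots,x_n$ and
cones $C_1,\ldots,C_n$. For each $i$ let $L_i$ be an AC SL $m$-fold in $\C^m$
with cone $C_i$ and rate $\lambda_i<0$. Assume the balancing condition
\eqref{bal}, and let $N$ be the compact manifold formed by joining $X'$ and the
$L_i$ along their ends.

Then for some $\epsilon>0$ there is a smooth family
$\{\tilde N^t:t\in(0,\epsilon]\}$ of compact, nonsingular, embedded SL
$m$-folds in $M$, diffeomorphic to $N$, with $\tilde N^t\to X$ as currents as
$t\to0$. They are obtained by gluing $tL_i$ into $X$ at $x_i$, in the following
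sense: $\tilde N^t$ is the graph of an exact $1$-form $\d f^t$ over the
Lagrangian $N^t$ of Definition \ref{Nt}, with $|\d f^t|=O(t^\kappa)$ and
$|\nabla\d f^t|=O(t^{\kappa-1})$ for some $\kappa>1$.
\end{thm}

\begin{proof}
Since $s=t^\tau$, we have
\[
e_t\le e_t\,(s/t)^{1+m/2}
=t^{\tau(\mu-1+m/2)-(1+m/2)}+t^{(1-\tau)(1-m/2-\lambda)}.
\]
Both exponents are positive by \eqref{exps}. Let $\nu$ be the smaller one. Then
Lemma \ref{geom} gives bounded geometry and part (i) of Theorem \ref{pert}, and
Proposition \ref{key} gives part (ii). That theorem provides the family
$\tilde N^t=\Gamma(f^t)$ and the bounds on $f^t$, with $\kappa=1+\nu/2$. Each
$\tilde N^t$ is diffeomorphic to $N^t$, and so to $N$.

The currents $N^t$ and $X$ agree outside balls of radius $cs$ about the $x_i$,
and both have mass $O(s^m)$ inside these balls. So $N^t\to X$, and the volume
of $N^t$ is bounded. Finally, $\tilde N^t-N^t$ is the boundary of the chain
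swept out by $\Gamma(af^t)$ for $a\in[0,1]$, which has mass $O(t^\kappa)$ by
\eqref{small}. Hence $\tilde N^t\to X$ as currents.
\end{proof}

Stokes' theorem on $L_i$ gives $\sum_jZ(L_i)\cdot[\Sigma_i^j]=0$ for each $i$.
So when $X'$ is connected \eqref{bal} is no restriction, and Theorem \ref{main}
also contains \cite[Th.~6.13]{J3}.

\begin{thebibliography}{99}

\bibitem{All} W.K. Allard, {\it On the first variation of a varifold}, Ann. of
Math. 95 (1972), 417--491.

\bibitem{Aub} T. Aubin, {\it Some nonlinear problems in Riemannian geometry},
Springer, 1998.

\bibitem{But} A. Butscher, {\it Regularizing a singular special Lagrangian
variety}, Comm. Anal. Geom. 12 (2004). math/0110053.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, {\it Elliptic partial differential
equations of second order}, second edition, Springer, 1983.

\bibitem{HL} R. Harvey and H.B. Lawson, {\it Calibrated geometries}, Acta Math.
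148 (1982), 47--157.

\bibitem{Ima} Y. Imagi, {\it Remarks on the gluing theorems for compact special
Lagrangian submanifolds with isolated conical singularities},
arXiv:2503.08150, 2025.

\bibitem{Jbook} D.D. Joyce, {\it Compact manifolds with special holonomy},
Oxford University Press, 2000.

\bibitem{J1} D.D. Joyce, {\it Special Lagrangian submanifolds with isolated
conical singularities. I. Regularity}, Ann. Global Anal. Geom. 25 (2004),
201--251.

\bibitem{J3} D.D. Joyce, {\it Special Lagrangian submanifolds with isolated
conical singularities. III. Desingularization, the unobstructed case}, Ann.
Global Anal. Geom. 26 (2004), 1--58. math/0302355.

\bibitem{DLee} D.A. Lee, {\it Connected sums of special Lagrangian
submanifolds}, Comm. Anal. Geom. 12 (2004). math/0303224.

\bibitem{YLee} Y.-I. Lee, {\it Embedded special Lagrangian submanifolds in
Calabi--Yau manifolds}, Comm. Anal. Geom. 11 (2003), 391--423.

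\bibitem{MS} D. McDuff and D. Salamon, {\it Introduction to symplectic
topology}, second edition, Oxford University Press, 1998.

\bibitem{McL} R.C. McLean, {\it Deformations of calibrated submanifolds}, Comm.
Anal. Geom. 6 (1998), 705--747.

\bibitem{P1} T. Pacini, {\it Desingularizing isolated conical singularities:
uniform estimates via weighted Sobolev spaces}, Comm. Anal. Geom. 21 (2013),
no.~1.

\bibitem{P2} T. Pacini, {\it Special Lagrangian conifolds, II: gluing
constructions in $\C^m$}, arXiv:1109.3339.

\end{thebibliography}
\end{document}
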